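\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{An elementary proof of the oracle inequalities for density estimation
of $\beta$-mixing and $\tau$-mixing processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lerasle proved two oracle inequalities, with leading constant tending to one, for
penalized least-squares estimators of the marginal density of a stationary process.
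One holds in probability for $\beta$-mixing data, the other in expectation for
$\tau$-mixing data. We deduce both, under the original assumptions, from one short
argument. It uses no coupling lemma, and neither Talagrand's nor Viennet's inequality.
It relies on the definitions of the mixing coefficients and on the expansion of a
squared Euclidean norm. In the $\tau$-mixing case the condition $K\geq 8$ on the
penalty constant is relaxed to $K>4$.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be observations of a real stationary process whose marginal
density $s$ is square integrable. Each space $S_m$ of a nested collection provides a
projection estimator of $s$, and one of these is selected by minimizing the empirical
contrast plus a penalty proportional to $\dim(S_m)/n$. The question is whether this
choice does nearly as well as the best one.

For independent data, Birg\'e \& Massart \cite{BM97} answered it by means of
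Talagrand's inequality \cite{Ta96}. Baraud, Comte \& Viennet \cite{BCV01} in
regression, and Comte \& Merlev\`ede \cite{CM02} in density estimation, reached
$\beta$-mixing data by adding Berbee's coupling \cite{Be79} and Viennet's covariance
inequality \cite{Vi97}. The coefficient $\tau$ of Dedecker \& Prieur \cite{DP05}
covers further processes, such as autoregressions with Bernoulli innovations.

Lerasle \cite[Theorems 3.1 and 4.1]{Le09} obtained oracle inequalities with leading
constant $1+o(1)$ under polynomial decay of either coefficient. The two theorems have
separate proofs. Each proof constructs a coupling, bounds a quadratic term by
Bousquet's form \cite{Bo02} of Talagrand's inequality, and bounds a linear term by
Bernstein's inequality. In the $\tau$-mixing case, each of these terms also has a
coupling error to be estimated. The later paper \cite{Le11}, on resampling penalties,
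is again based on coupling. Ammous, Dedecker \& Duval \cite{ADD} use lighter tools,
but for a different estimator and with a logarithmic loss.

In this article the two theorems of \cite{Le09} are proved together, and no result on
mixing or concentration is taken for granted. Three observations shorten the work.
\begin{itemize}
\item The quadratic and linear terms are bounded by the squared norm of a single
empirical mean. All the randomness is then carried by one convex statistic $\Delta$.
\item For independent summands, such a squared norm is controlled by expanding it one
summand at a time. This replaces both concentration inequalities.
\item Only $\p(\Delta>0)$ or $\E\Delta$ is needed. These are expectations of a bounded
function and of a Lipschitz function, which is exactly what $\beta$ and $\tau$ are
defined to compare. So nothing has to be coupled, and the final comparison is
essentially the same in both cases.
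\end{itemize}

Several ingredients are borrowed. The risk decomposition behind Claim \ref{c1}, the
interpolation between two covariance bounds, and the use of blocks of length slightly
below $\sqrt n$ come from \cite{Le09}. The covariance bound involving $\tilde\beta$
and the comparison of $\tilde\beta$ with $\tau$ are those of \cite{DP05}. The
$\beta$-mixing half of Lemma \ref{blocks} is classical \cite{RV59,Eb84,Yu94}. Writing
a dependent sum as an average of sums with more independence is a device of Hoeffding
\cite{Ho63} and Janson \cite{Ja04}. Bounding a squared norm through its increments,
up to the time it crosses a level, is an idea used by Dani, Hayes \& Kakade
\cite{DHK08}. Bounds of the type of Lemma \ref{conc} also follow from \cite{Bo02}; see
Janz \cite{Ja26} for martingale versions. Our contribution is the way these pieces are
combined.

Section 2 sets up the framework. Sections 3 and 4 state the theorems for
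$\beta$-mixing and $\tau$-mixing data, and Section 5 proves them. The inequality for
independent vectors is proved in the Appendix.

\section{Preliminaries}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $|\cdot|$,
$\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. For a real
function $g$, let $\osc(g)=\sup g-\inf g$. Lipschitz constants $\Lip(g)$ refer to the
distance $\sum_i|x_i-y_i|$ on the domain of $g$.

The process $(X_i)_{i\in\Z}$ is strictly stationary. Its marginal law $P$ has
distribution function $F$ and density $s\in L^2(\R)$. We put
$\F_k=\sigma(X_i,\ i\leq k)$. For a scalar or vector valued function $f$, let
$P_nf=n^{-1}\sum_{i=1}^nf(X_i)$ and $\nu_nf=P_nf-Pf$.

\subsection{Measures of dependence}

\subsubsection{Definitions}
For a finite nonempty $I\subset\Z$ let $X_I=(X_i)_{i\in I}$. Denote its law by $Q_I$
and its conditional law given $\F_0$ by $Q_I^0$. For $l\geq1$,
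\[
\beta_l=\sup_{I\subset[l,\infty)}\E\sup_{B}|Q_I^0(B)-Q_I(B)|,\qquad
\tau_l=\sup_{I\subset[l,\infty)}\frac1{|I|}\,\E\sup_{\Lip(g)\leq1}|Q_I^0g-Q_Ig| ,
\]
where $B$ runs over Borel sets and $X_0$ is assumed integrable when $\tau$ is used. We
set $\beta_0=1$ and $\kappa_1=\sum_{l\geq0}\beta_l$. For $l\geq0$, let
\[
b_l=\sup_{x\in\R}|\p(X_l\leq x\mid\F_0)-F(x)|,\qquad
\tilde\beta_l=\sup_{j\geq l}\E b_j .
\]
We have $1/2\leq\tilde\beta_0\leq1$, and everything below also holds with the
convention $\tilde\beta_0=1$. The process is \emph{arithmetically $\beta$-mixing with
rate $\theta$} if $\beta_l\leq(1+l)^{-(1+\theta)}$ for all $l\geq1$, and likewise for
$\tau$.

\subsubsection{Properties}
\noindent\textbf{Replacement.}
Let $W$ be an $\F_k$-measurable random vector, let $I\subset[k+l,\infty)$ with
$l\geq1$, and let $X_I^*$ be a copy of $X_I$ independent of $W$. For bounded
measurable $g$, conditioning on $\F_k$ and applying the definitions gives
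\begin{equation}\label{rep}
|\E g(W,X_I)-\E g(W,X_I^*)|\leq
\begin{cases}
\beta_l\,\sup_w\osc g(w,\cdot),\\
|I|\,\tau_l\,\sup_w\Lip g(w,\cdot).
\end{cases}
\end{equation}

\begin{lemma}\label{blocks}
Let $E\subset\{1,\dots,n\}$ be a union of intervals $I_1,\dots,I_p$ with
$\min I_{k+1}-\max I_k\geq q\geq1$. Let $X_E^*$ consist of independent blocks
$X_{I_k}^*$, distributed as the $X_{I_k}$. For bounded measurable $g$,
\[
|\E g(X_E)-\E g(X_E^*)|\leq p\,\beta_q\osc(g)
\quad\text{and}\quad
|\E g(X_E)-\E g(X_E^*)|\leq n\,\tau_q\Lip(g).
\]
\end{lemma}

\begin{proof}
Replace the blocks by their copies one at a time, starting from the last. When the
$k$-th block is replaced, integrate out the later copies, which increases neither
$\osc$ nor $\Lip$, and apply \eqref{rep} with $W=(X_{I_1},\dots,X_{I_{k-1}})$. Then
add the $p$ errors.
\end{proof}

\noindent\textbf{Comparison.}
For $\delta>0$, the indicator of $(-\infty,x]$ lies between two
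$\delta^{-1}$-Lipschitz functions, each differing from it by at most $1$, and only on
an interval of length $\delta$. Such an interval has $P$-measure at most
$\|s\|_2\sqrt\delta$. Hence $\tilde\beta_l\leq\tau_l/\delta+\|s\|_2\sqrt\delta$ for
$l\geq1$. Under arithmetical $\tau$-mixing with rate $\theta>5$, the choice
$\delta=(1+l)^{-4}$ gives
\begin{equation}\label{comp}
\tilde\beta_l\leq(1+\|s\|_2)(1+l)^{-2}.
\end{equation}

\subsection{The models}
Let $(\psi_\lambda)_{\lambda\in\Lambda}$ be an orthonormal system of $L^2(\R)$ and let
$\M_n$ be a collection of finite subsets of $\Lambda$. For $m\in\M_n$, let $S_m$ be
the span of $(\psi_\lambda)_{\lambda\in m}$ and $D_m=|m|$. The assumptions of
\cite{Le09} read as follows.
\begin{itemize}
\item[{$[M_1]$}] $2\leq D_m\leq n$ for all $m$.
\item[{$[M_2]$}] $\|t\|_\infty\leq\Phi\sqrt{D_m}\,\|t\|_2$ for all $m$ and all
$t\in S_m$.
\item[{$[M_3]$}] If $D_m\leq D_{m'}$, then $m\subset m'$.
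\end{itemize}
In particular there are at most $n$ models. Put
$\Psi_m=(\psi_\lambda)_{\lambda\in m}:\R\to\R^{D_m}$. Since
$|\Psi_m(x)|=\sup_{|w|=1}\langle w,\Psi_m(x)\rangle$, condition $[M_2]$ says that
$|\Psi_m|^2\leq\Phi^2D_m$ almost everywhere. We choose versions of the $\psi_\lambda$
for which this holds everywhere.

\subsection{The estimator}
The orthogonal projection of $s$ on $S_m$ is $s_m=\langle P\Psi_m,\Psi_m\rangle$. The
contrast $\gamma_n(t)=\|t\|_2^2-2P_nt$ is minimized over $S_m$ by
$\hat s_m=\langle P_n\Psi_m,\Psi_m\rangle$, and $\gamma_n(\hat s_m)=-|P_n\Psi_m|^2$.
The penalized least-squares estimator is
\[
\tilde s=\hat s_{\hat m},\qquad
\hat m\in\arg\min_{m\in\M_n}\{\gamma_n(\hat s_m)+\pen(m)\}.
\]
Its loss will be compared with
\[
\mathcal R_n=\inf\big\{\|s-s_m\|_2^2+\pen(m)\ :\ m\in\M_n,\ D_m\geq(\log n)^{12}\big\},
\]
where $\inf\emptyset=+\infty$.

\section{The result for $\beta$-mixing processes}

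\begin{theo}\label{betathm}
Let the models satisfy $[M_1]$--$[M_3]$, and let the process be arithmetically
$\beta$-mixing with rate $\theta>2$. Take
\[
\pen(m)=K\Phi^2\kappa_1\frac{D_m}{n},\qquad K>4 .
\]
There is a constant $C$, depending only on $\theta$, $K$, $\Phi$ and an upper bound on
$\|s\|_2$, such that for all $n\geq2$
\[
\p\left(\|\tilde s-s\|_2^2>\Big(1+\frac{C}{\log n}\Big)\mathcal R_n\right)
\leq C\,\frac{(\log n)^{2(\theta+2)}}{n^{\theta/2}} .
\]
\end{theo}

\noindent\textbf{Remark.}
This gives Theorem 3.1 of \cite{Le09} with $c_0=1$, $\gamma_1=12$ and
$\epsilon_n=C/\log n$. The exponent of the logarithm there is $\kappa(\theta+2)$, for
any $\kappa>2$.

\medskip
\noindent\textbf{Remark.}
The range $K>4$ is the one stated in \cite{Le09}. As far as we can see, the last step
of the proof in its arXiv version needs at least twice this penalty, since it ends
with the constant $KL_1^2$, where $L_1^2=2\Phi^2\kappa_1$. We obtain the stated range.
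This is why Section 5 uses $h$ classes of blocks instead of odd and even blocks.

\section{The result for $\tau$-mixing processes}

\subsection{Wavelet models}
Let $\phi$ and $\psi$ be the scaling function and the wavelet of an orthonormal
multiresolution analysis. Both are assumed Lipschitz and zero outside $[A_1,A_2)$,
where $A_1<A_2$ are integers. Put $A=A_2-A_1$,
$\psi_{0,k}(x)=\sqrt2\phi(2x-k)$, and $\psi_{j,k}(x)=2^{j/2}\psi(2^jx-k)$ for
$j\geq1$. The collection $[W]$ consists of the sets
\[
m=\{(0,k):-A_2<k<2-A_1\}\cup\{(j,k):1\leq j\leq J_m,\ -A_2<k<2^j-A_1\},
\]
for $1\leq J_m\leq\log_2\big(n/(2A+2)\big)$. They are nested, and
$2^{J_m+1}\leq D_m\leq A2^{J_m+1}\leq n$. Define
\[
K_\infty=\sqrt2\|\phi\|_\infty\vee\|\psi\|_\infty,\qquad
K_L=2\sqrt2\Lip(\phi)\vee\Lip(\psi),\qquad K_{BV}=AK_L .
\]
For given $j$ and $x$, at most $A$ of the numbers $\psi_{j,k}(x)$ are nonzero, and by
scaling
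\begin{equation}\label{wav}
\|\psi_{j,k}\|_\infty\leq K_\infty2^{j/2},\qquad
\Lip(\psi_{j,k})\leq K_L2^{3j/2},\qquad
\|\psi_{j,k}'\|_1\leq K_{BV}2^{j/2}.
\end{equation}
Summing squares over $(j,k)\in m$, we get $|\Psi_m|^2\leq AK_\infty^2D_m$ and
$|\Psi_m(x)-\Psi_m(y)|^2\leq2AK_L^2D_m^3|x-y|^2$. Thus $[M_1]$--$[M_3]$ hold with
$\Phi^2=AK_\infty^2$, and
\begin{equation}\label{lip}
\Lip(t)\leq\sqrt{2A}\,K_LD_m^{3/2}\|t\|_2\qquad(t\in S_m).
\end{equation}

\subsection{The oracle inequality}

\begin{theo}\label{tauthm}
Let the collection of models be $[W]$, and let the process be arithmetically
$\tau$-mixing with rate $\theta>5$. Take
\[
\pen(m)=KAK_\infty K_{BV}\Big(\sum_{l\geq0}\tilde\beta_l\Big)\frac{D_m}{n},\qquad K>4 .
\]
There is a constant $C$, depending only on $\theta$, $K$, $\phi$, $\psi$ and an upper
bound on $\|s\|_2$, such that, whenever $[W]$ is nonempty,
\[
\E\|\tilde s-s\|_2^2\leq\Big(1+\frac{C}{\log n}\Big)\mathcal R_n .
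\]
\end{theo}

\noindent\textbf{Remark.}
This contains Theorem 4.1 of \cite{Le09}, which assumes $K\geq8$. In both theorems the
constants are uniform over bounded subsets of $L^2(\R)$. This is the uniformity needed
for the adaptive rates over Besov balls in \cite[Section 5]{Le09}.

\section{Proofs}

\subsection{Steps common to both theorems}
We speak of \emph{case $\beta$} and \emph{case $\tau$} for the settings of the two
theorems. Define $\Gamma$ by $\pen(m)=K\Gamma D_m/n$. The letter $C$ denotes constants
with the dependence allowed in the statements, and may change from line to line. We
have $1/C\leq\Gamma\leq C$, by \eqref{comp} in case $\tau$.

We may assume that $n$ exceeds any given such constant. Indeed, smaller $n$ are covered
by enlarging $C$, since $\|\tilde s\|_2\leq\Phi\sqrt n$ and
$\mathcal R_n\geq K\Gamma/n$. We may also assume $\mathcal R_n<\infty$.

Put $\eta=\log n$, and let $m_o$ attain the infimum $\mathcal R_n$, so that
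$D_{m_o}\geq\eta^{12}$. For $m\in\M_n$, define
\[
u_m=\frac{s_m-s_{m_o}}{\|s_m-s_{m_o}\|_2}\quad(u_m=0\text{ if }s_m=s_{m_o}),
\qquad
f_m=\big(\sqrt2\,\Psi_m,\ \sqrt\eta\,u_m\big):\R\to\R^{D_m+1}.
\]
Claim \ref{c1} reduces the problem to a bound on $|\nu_nf_m|^2$. Claim \ref{c2}
computes second moments, and Claim \ref{c3} gives the required bound for independent
blocks. Each theorem then follows from one half of Lemma \ref{blocks}.

\begin{claim}\label{c1}
$(1-\eta^{-1})\|\tilde s-s\|_2^2\leq(1+\eta^{-1})\mathcal R_n
+\max_{m}\big\{|\nu_nf_m|^2-\pen(m)\big\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
Expanding $|P\Psi_m+\nu_n\Psi_m|^2$ and using Pythagoras' theorem,
\[
\|s\|_2^2+\gamma_n(\hat s_m)
=\|s-s_m\|_2^2-2\nu_ns_m-|\nu_n\Psi_m|^2
=\|s-\hat s_m\|_2^2-2\nu_ns_m-2|\nu_n\Psi_m|^2 .
\]
Use the first expression for $m_o$ and the second for $\hat m$. The definition of
$\hat m$ gives
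\[
\|\tilde s-s\|_2^2\leq\mathcal R_n+2|\nu_n\Psi_{\hat m}|^2
+2\nu_n(s_{\hat m}-s_{m_o})-\pen(\hat m).
\]
Now $2\nu_n(s_{\hat m}-s_{m_o})\leq\eta(\nu_nu_{\hat m})^2
+\eta^{-1}\|s_{\hat m}-s_{m_o}\|_2^2$. As the models are nested,
\[
\|s_{\hat m}-s_{m_o}\|_2^2=\big|\,\|s-s_{\hat m}\|_2^2-\|s-s_{m_o}\|_2^2\big|
\leq\|\tilde s-s\|_2^2+\mathcal R_n .\qedhere
\]
\end{proof}

\begin{claim}\label{c2}
Let $I$ be an interval of integers, $m\in\M_n$, $D=D_m$, and $t\in S_m$ with
$\|t\|_2\leq1$. Then
\begin{align}
\Var\Big(\sum_{i\in I}t(X_i)\Big)&\leq C|I|D^{3/4},\label{weak}\\
\E\Big|\sum_{i\in I}\big(\Psi_m(X_i)-P\Psi_m\big)\Big|^2
&\leq|I|\big(2\Gamma D+CD^{3/4}\big).\label{strong}
\end{align}
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
The covariance of $t(X_0)$ and $t(X_l)$ is at most
$Pt^2\leq\|t\|_\infty\|t\|_2\|s\|_2\leq C\sqrt D$ in absolute value. For $l\geq1$,
apply also \eqref{rep} to $g(x,y)=t(x)t(y)$, using $[M_2]$ and \eqref{lip}. This gives
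\[
|\Cov(t(X_0),t(X_l))|\leq
\begin{cases}
C\min(\sqrt D,\,D\beta_l)\leq CD^{3/4}\beta_l^{1/2}&\text{in case }\beta,\\
C\min(\sqrt D,\,D^2\tau_l)\leq CD^{3/4}\tau_l^{1/6}&\text{in case }\tau.
\end{cases}
\]
The series $\sum\beta_l^{1/2}$ and $\sum\tau_l^{1/6}$ converge in their respective
cases, and \eqref{weak} follows.

The left side of \eqref{strong} is at most $2|I|\sum_{l\geq0}(c_l)_+$, where
$c_l=\sum_{\lambda\in m}\Cov(\psi_\lambda(X_0),\psi_\lambda(X_l))$. It therefore
suffices to show that $\sum_l(c_l)_+\leq\Gamma D+CD^{3/4}$.

\emph{Case $\beta$.} Let $G(x,y)=\langle\Psi_m(x),\Psi_m(y)\rangle$ and let $X^*$ be an
independent copy of $X_0$, so that $c_l=\E G(X_0,X_l)-\E G(X_0,X^*)$. We have
$|G|\leq\Phi^2D$, whence $c_0\leq\Phi^2D$. By orthonormality $G$ has norm $\sqrt D$ in
$L^2(\R^2)$, whence $\E|G(X_0,X^*)|\leq\|s\|_2^2\sqrt D$. For $l\geq1$, apply
\eqref{rep} to the positive and negative parts of $G$. The negative part contributes
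at most $\E|G(X_0,X^*)|$ in any case, so
\[
c_l\leq\Phi^2D\beta_l+\min\big(\Phi^2D\beta_l,\ \|s\|_2^2\sqrt D\big)
\leq\Phi^2D\beta_l+CD^{3/4}\beta_l^{1/2}.
\]
It remains to sum over $l$.

\emph{Case $\tau$.} Integration by parts gives
$|\E[\psi_{j,k}(X_l)\mid\F_0]-P\psi_{j,k}|\leq\|\psi_{j,k}'\|_1\,b_l$. By \eqref{wav},
for all $l\geq0$,
\[
c_l\leq\sum_{j=0}^{J_m}K_{BV}2^{j/2}\,\E\Big[b_l\sum_k|\psi_{j,k}(X_0)|\Big]
\leq AK_\infty K_{BV}\,\tilde\beta_l\sum_{j=0}^{J_m}2^j
\leq AK_\infty K_{BV}\,\tilde\beta_l\,D .
\]
These bounds add up to $\Gamma D$.
\end{proof}

We now form the blocks. Since $K>4$, we can fix an integer $h\geq2$ such that
$a=h/(h-1)$ satisfies $4a^2<K$. Let $q=\lceil\sqrt n/\eta^2\rceil$, and for
$r=1,\dots,h$ let
\[
E_r=\big\{1\leq i\leq n\ :\ \lceil i/q\rceil\not\equiv r\pmod h\big\},\qquad
z_{r,m}(x)=\frac an\sum_{i\in E_r}\big(f_m(x_i)-Pf_m\big)\quad(x\in\R^{E_r}).
\]
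The set $E_r$ is a union of $p\leq2n/q$ intervals $I_k$, of length at most $hq$,
separated by gaps of $q$ indices. Each $i$ lies in exactly $h-1$ of the sets $E_r$, so
\begin{equation}\label{avg}
\nu_nf_m=\frac1h\sum_{r=1}^hz_{r,m}(X_{E_r}).
\end{equation}
Let $X_{E_r}^*$ have independent blocks, as in Lemma \ref{blocks}.

\begin{claim}\label{c3}
There is a constant $C_1$ such that, with $\xi_m=\pen(m)+C_1D_{m_o}/(n\eta)$, for
every $r$
\[
\p\big(\exists m\in\M_n:\ |z_{r,m}(X_{E_r}^*)|^2>\xi_m\big)\leq n^{-\theta}.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
Fix $m$ and let $d=D_m\vee D_{m_o}$. Since $d\geq\eta^{12}$, we have
$\eta d^{3/4}\leq d/\eta^2$. For every unit vector $w$,
\begin{equation}\label{dir}
\langle w,f_m\rangle\text{ belongs to the model of dimension }d,\quad\text{and}\quad
\|\langle w,f_m\rangle\|_2\leq\sqrt{2+\eta}\leq2\sqrt\eta .
\end{equation}
In particular $|f_m|\leq2\Phi\sqrt{\eta d}$. The vector $z_{r,m}(X_{E_r}^*)$ is the sum
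of the independent centered vectors
$Y_k=\frac an\sum_{i\in I_k}(f_m(X_i^*)-Pf_m)$. By \eqref{dir} and Claim \ref{c2},
Lemma \ref{conc} applies to them with
\begin{gather*}
b\leq\frac{Cq\sqrt{\eta d}}{n}\leq\frac{C}{\eta}\sqrt{\frac d{n\eta}},\qquad
V\leq\frac{C\eta d^{3/4}}{n}\leq\frac{Cd}{n\eta^2},\\
T\leq\frac{a^2(4\Gamma D_m+C\eta d^{3/4})}{n}
\leq\frac{4a^2\Gamma D_m}{n}+\frac{Cd}{n\eta^2}.
\end{gather*}
Take $x=(\theta+1)\eta$ in that lemma. Outside an event of probability at most
$n^{-\theta-1}$,
\[
|z_{r,m}(X_{E_r}^*)|\leq2a\sqrt{\frac{\Gamma D_m}{n}}+C\sqrt{\frac d{n\eta}} .
\]
Let $K'=(4a^2+K)/2$, so that $4a^2<K'<K$. For a suitable $C_1$, the square of the
right side is at most $K'\Gamma D_m/n+C_1(D_m+D_{m_o})/(n\eta)$. This is at most
$\xi_m$ once $\eta\geq C_1/((K-K')\Gamma)$. A union bound over the at most $n$ models
finishes the proof.
\end{proof}

Finally, set
\[
\Delta=\max_m\big(|\nu_nf_m|^2-\xi_m\big)_+,\qquad
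g_r(x)=\max_m\big(|z_{r,m}(x)|^2-\xi_m\big)_+ .
\]
We have $D_{m_o}/n\leq C\mathcal R_n$. Hence Claim \ref{c1}, and \eqref{avg} together
with convexity, give respectively
\begin{equation}\label{final}
\|\tilde s-s\|_2^2\leq\Big(1+\frac C\eta\Big)\mathcal R_n+2\Delta
\qquad\text{and}\qquad
\Delta\leq\frac1h\sum_{r=1}^hg_r(X_{E_r}).
\end{equation}
Claim \ref{c3} states that $\p(g_r(X_{E_r}^*)>0)\leq n^{-\theta}$.

\subsection{Conclusion of the proof of Theorem \ref{betathm}}
Apply the first bound of Lemma \ref{blocks} to the indicator of $\{g_r>0\}$. We get
\[
\p(\Delta>0)\leq\sum_{r=1}^h\p\big(g_r(X_{E_r})>0\big)
\leq h\Big(n^{-\theta}+\frac{2n}{q}\beta_q\Big)
\leq C\,\frac{\eta^{2(\theta+2)}}{n^{\theta/2}} .
\]
The theorem follows from \eqref{final}.\qed

\subsection{Conclusion of the proof of Theorem \ref{tauthm}}
All dimensions are at most $n$. So \eqref{dir}, $[M_2]$ and \eqref{lip} give
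$|f_m|\leq C\sqrt{\eta n}$ and $\Lip(f_m)\leq Cn\sqrt{\eta n}$. Thus $|z_{r,m}|$ and
$\Lip(z_{r,m})$ are at most $C\sqrt{\eta n}$, and therefore $g_r$ and $\Lip(g_r)$ are
at most $C\eta n$. The second bound of Lemma \ref{blocks} yields
\[
\E\Delta\leq\max_r\E g_r(X_{E_r})\leq C\eta n\big(n^{-\theta}+n\tau_q\big)
\leq C\,\frac{\eta^{2\theta+3}}{n^{(\theta-3)/2}}\leq\frac Cn ,
\]
because $\theta>5$. Since $D_{m_o}\geq\eta$, we have $1/n\leq C\mathcal R_n/\eta$.
Taking expectations in \eqref{final} proves the theorem.\qed

\section{Appendix}

In the following inequality the total variance $T$ appears with constant $1$, and the
deviation terms involve only the uniform bound $b$ and the variance $V$ in a single
direction. In Claim \ref{c3} these are of order $d/n$ for $T$ and $\eta d^{3/4}/n$ for
$V$. This gap is the reason why no logarithm enters the penalty.

\begin{lemma}\label{conc}
Let $Y_1,\dots,Y_p$ be independent centered vectors in a Euclidean space, with
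$|Y_k|\leq b$ for some $b>0$. Put $T_k=\E|Y_k|^2$,
$V_k=\sup_{|w|=1}\E\langle w,Y_k\rangle^2$, $T=\sum_kT_k$ and $V=\sum_kV_k$. For all
$x\geq1$,
\[
\p\Big(\Big|\sum_{k=1}^pY_k\Big|\geq\sqrt T+6\sqrt{Vx}+6bx\Big)\leq e^{-x}.
\]
\end{lemma}

\begin{proof}
Let $\rho=6\sqrt{Vx}+6bx$, $R=\sqrt T+\rho$, $\lambda=2x/(R\rho)$ and
$U(z)=\exp\big(\lambda\min(|z|^2,R^2)\big)$. We first show that, for every vector $z$,
\begin{equation}\label{step}
\E\,U(z+Y_k)\leq U(z)\exp\big(\lambda T_k+\lambda^2(8R^2V_k+2b^2T_k)\big).
\end{equation}
If $|z|\geq R$ this is clear, because $U$ is maximal at $z$. If $|z|<R$, then
$U(z+Y_k)\leq U(z)e^{\lambda\delta}$ with $\delta=2\langle z,Y_k\rangle+|Y_k|^2$, and
\[
\E\delta=T_k,\qquad\E\delta^2\leq8R^2V_k+2b^2T_k,\qquad
\lambda\delta\leq3\lambda Rb=6bx/\rho\leq1 .
\]
Since $e^y\leq1+y+y^2$ for $y\leq1$, we obtain \eqref{step}.

Iterate \eqref{step}, using independence and $U(0)=1$. Markov's inequality and
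$T\leq R^2$ then give
\[
\p\Big(\Big|\sum_kY_k\Big|\geq R\Big)
\leq\exp\big(-\lambda(R^2-T)+\lambda^2R^2(8V+2b^2)\big).
\]
Here $\lambda(R^2-T)\geq\lambda R\rho=2x$, while
$\lambda^2R^2(8V+2b^2)=x\,(32Vx+8b^2x)/\rho^2\leq x$.
\end{proof}

\end{document}
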